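\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dm}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Short proofs of two minimality criteria\\ for the thermal insulation functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give short proofs of the theorems of Labourie and Milakis on harmonic
    and on radial minimizers in thermal insulation. Each proof rests on a
    single truncated potential. The radial calibration is obtained for all
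    values of the parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Calibrations for free-discontinuity problems}

In a free-discontinuity problem, the unknown is a function which may jump, and the energy is the sum of a Dirichlet integral and of a surface integral over the jump set.
Such an energy is not convex, so its critical points need not be minimizers.
Alberti, Bouchitt\'e and Dal Maso~\cite{ABD} showed that minimality can be certified by a calibration.
This is a divergence-free vector field $\phi(x,t)$ whose flux through the graph of any competitor, jumps included, is at most the energy, with equality for the candidate.

Calibrations are usually assembled from several pieces.
One must then place the interfaces so that the fluxes match, and estimate the integrals of $\phi$ along all vertical segments.
Both tasks become easier if we fix a harmonic function $h$ and look for a Lipschitz \emph{potential} $U(x,t)$, with
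\begin{equation}\label{eq_potential}
    \phi = \bigl(-\partial_t U \, \nabla h,\ \nabla_x U \cdot \nabla h\bigr)
         = \bigl(-\partial_t (U \nabla h),\ \mathrm{div}_x (U \nabla h)\bigr).
\end{equation}
This field is always divergence-free in the sense of distributions, and the vertical integrals are increments of $U$.
Two potentials can be glued by taking their minimum or maximum, without computing the interface.

This point of view is the classical Hamilton--Jacobi verification argument.
For free-discontinuity problems, potentials are used in place of fields by Gobbino and Picenni~\cite{GP}, who study a functional on pure jump functions.
Bouchitt\'e and Fragal\`a~\cite{BF} relate calibrations to the value function in a one dimensional free boundary problem.

\subsection{The thermal insulation functional}

Let $\Omega \subset \R^n$ be a bounded open set and let $\beta, \gamma > 0$.
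A competitor is a function $v \in SBV(\R^n)$ with values in $[0,1]$ which equals $1$ on $\Omega$.
Its energy is
\begin{equation}\label{eq_E}
    E(v) = \int \abs{\nabla v}^2 \dm x + \beta \int_{J_v} (v^-)^2 + (v^+)^2 \dm \HH^{n-1} + \gamma^2 \LL^n(\{v > 0\}).
\end{equation}
We write $v^- < v^+$ for the two traces on the jump set $J_v$, and $\nu_v$ for the unit normal pointing to the side of $v^+$.
Existence and regularity of minimizers are studied in~\cite{BL}, \cite{BG} and~\cite{CK}.

Labourie and Milakis~\cite{LM} brought the calibration method to this problem.
Their two main constructions give a condition for a harmonic function to minimize the functional without volume term (\cite[Theorem 2.1]{LM}), and a calibration of the radial critical point when $\Omega = B(0,1)$ and $\beta \geq n - \frac12$ (\cite[Theorem 3.8]{LM}).
The first field has four pieces and an auxiliary parameter.
The second has six pieces; one of its interfaces solves a differential equation and is controlled through a series of inequalities on the fundamental solution.

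Bucur, Nahon, Nitsch and Trombetti~\cite[Theorems 1 and 2]{BNNT} proved that concentric balls are optimal for every $\beta$, even when $\Omega$ varies among sets of given volume.
They use the $H$-function of Bossel and Daners with the isoperimetric inequality when $\beta > n - 2$, and an existence and regularity theory in general.
These arguments do not produce a calibration.

\subsection{Summary of results}

We give new proofs of these two theorems of~\cite{LM}, one in each part of the article.
No result of~\cite{LM} or~\cite{BNNT} is used.

In the first part, we prove the criterion for harmonic functions (Theorem~\ref{thm_harmonic}).
With $u \leq M$ and $b = \beta / \sup \abs{\nabla u}$, the potential is
\begin{equation*}
    \min \left\{ \frac{(M - t)^2}{M - u},\ b t^2 + \frac{b M^2}{1 + b (M - u)} \right\}.
\end{equation*}

In the second part, we calibrate the radial solution (Theorem~\ref{thm_ball}).
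Let $n \omega_n k$ be the least energy of the radial candidates, where $\omega_n = \LL^n(B(0,1))$, and let $\Gamma(r) = \int_1^r s^{1-n} \dm s$.
Up to a cap on its slope, the potential is
\begin{equation*}
    \max \left\{ 0,\ k - \frac{\gamma^2 \abs{x}^n}{n} - \frac{(1 - t)^2}{\Gamma(\abs{x})} \right\}.
\end{equation*}
This construction works for every $\beta > 0$, whereas that of~\cite{LM} needs $\beta \geq n - \frac12$.

The terms $(M - t)^2/(M - u)$ and $(1 - t)^2/\Gamma$ correspond to fields of harmonic graphs that are already pieces of the calibrations of~\cite{LM}; the first one goes back to~\cite[Section 4.6]{ABD}.
Our contribution is the two truncations, which take the place of the remaining pieces and of the estimates attached to them.
The article~\cite{LM} also contains two criteria for $\mathbf{1}_\Omega$ on other domains.
Their proofs are short already and we do not revisit them.

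\section{The homogeneous functional}

\subsection{Statement of the problem and potentials}

For $\beta > 0$, a Borel set $B$ and a function $v$ which is $SBV$ near $B$, we set
\begin{equation*}
    E_0(v,B) = \int_B \abs{\nabla v}^2 \dm x + \beta \int_{J_v \cap B} (v^-)^2 + (v^+)^2 \dm \HH^{n-1}.
\end{equation*}
Throughout this section, $A \subset \R^n$ is a bounded open set with Lipschitz boundary and outward normal $\nu_A$.
The trace of $v$ on $\partial A$ from the inside is denoted by $v^*$.

\begin{thm}[{\cite[Theorem 2.1]{LM}}]\label{thm_harmonic}
    Let $V \supset \overline{A}$ be open and let $u \in C^1(V)$ be harmonic in $A$, with $0 \leq m \leq u \leq M$ in $A$.
    Suppose that
    \begin{equation}\label{eq_condition}
        (M - m)^2 - (M - \delta)^2 \leq \beta_0 (m^2 + \delta^2),
    \end{equation}
    where $\beta_0 = \beta (M - m) / \sup_A \abs{\nabla u}$ and $\delta = M / (1 + \beta_0)$.
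    Then $E_0(u,\overline{A}) \leq E_0(v,\overline{A})$ for every $v \in SBV(V)$ which equals $u$ in $V \setminus \overline{A}$.
\end{thm}

If $\nabla u = 0$ in $A$, the conclusion is obvious.
We exclude this case, so that $m < M$.

The next lemma is the calibration principle, written for potentials.
It is an integration by parts, which we carry out in Appendix~\ref{appendix}.
The parameter $\gamma$ will only serve in Section~\ref{section_full}.

\begin{lem}\label{lem_principle}
    Let $M > 0$, $\gamma \geq 0$ and let $h \in C^1(\overline{A})$ be harmonic in $A$.
    Let $U$ be the minimum or the maximum of two functions $U_1, U_2$ which are Lipschitz on $\overline{A} \times [0,M]$ and $C^1$ on $A \times [0,M]$.
    By the derivatives of $U$, we mean those of $U_1$ where $U = U_1$ and those of $U_2$ elsewhere.
    Suppose that on $A \times [0,M]$,
    \begin{gather}
        \nabla_x U \cdot \nabla h \geq \tfrac14 (\partial_t U)^2 \abs{\nabla h}^2 - \gamma^2 \mathbf{1}_{\{t > 0\}}, \label{eq_bulk} \\
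        \abs{U(x,t) - U(x,0)} \abs{\nabla h(x)} \leq \beta t^2. \label{eq_jump}
    \end{gather}
    If $v$ is $SBV$ near $\overline{A}$ and its trace $f$ on $\partial A$ from the outside has values in $[0,M]$, then
    \begin{equation}\label{eq_lower_bound}
        -\int_{\partial A} U(x,f) \, \nabla h \cdot \nu_A \dm \HH^{n-1} \leq E_0(v,\overline{A}) + \gamma^2 \LL^n(A \cap \{v > 0\}).
    \end{equation}
\end{lem}

\subsection{The one dimensional case}

\subsubsection{A short analysis}

Let $b > 0$ and consider the functional on the line, with $b$ in place of $\beta$.
We compare two ways of joining a point $(y,t)$, where $y < M$, to the point $(M,M)$.
The straight line costs
\begin{equation*}
    P(y,t) = \frac{(M - t)^2}{M - y}.
\end{equation*}
Jumping at once to the best height and then going straight costs
\begin{equation}\label{eq_Q}
    Q(y,t) = b t^2 + c(y), \qquad \text{where} \quad c(y) = \min_{s \in \R} \left\{ b s^2 + P(y,s) \right\}.
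\end{equation}
The minimum of this quadratic polynomial is attained at $s = d(y)$, and we have
\begin{equation}\label{eq_cd}
    d(y) = \frac{M}{1 + b (M - y)}, \qquad c(y) = \frac{b M^2}{1 + b (M - y)}, \qquad c' = b^2 d^2.
\end{equation}
Labourie and Milakis found their condition by comparing these two paths at the point $(m,m)$.
We compare them at every point and keep the smaller cost.

\subsubsection{The construction}

\begin{lem}\label{lem_W}
    Let $0 \leq m < M$ and suppose that $P(m,m) \leq Q(m,m)$, that is,
    \begin{equation}\label{eq_condition2}
        M - m \leq b m^2 + \frac{b M^2}{1 + b (M - m)}.
    \end{equation}
    Then for $m \leq y < M$ and $0 \leq t \leq M$, the function $W = \min\{P,Q\}$ satisfies
    \begin{enumerate}
        \item[(i)] $\partial_y W \geq \frac14 (\partial_t W)^2$, the derivatives being those of $P$ where $P \leq Q$ and those of $Q$ elsewhere;
        \item[(ii)] $\abs{W(y,t) - W(y,0)} \leq b t^2$;
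        \item[(iii)] $W(y,y) = M - y$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (i) We have $\partial_y P = \frac14 (\partial_t P)^2$.
    If $d(y) \leq t \leq M$, then $P(y,t) \leq P(y,d(y)) \leq c(y) \leq Q(y,t)$.
    So $Q < P$ forces $t < d(y)$, and then $\partial_y Q = b^2 d^2 \geq b^2 t^2 = \frac14 (\partial_t Q)^2$.

    (ii) By (\ref{eq_Q}), both $P$ and $Q$ are at least $c - b t^2$.
    Hence $c - b t^2 \leq W \leq c + b t^2$, and in particular $W(y,0) = c(y)$.

    (iii) As $y$ increases from $m$, $P(y,y) = M - y$ decreases and $Q(y,y)$ increases.
    The inequality $P(y,y) \leq Q(y,y)$ therefore persists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_harmonic}}

We take $b = \beta / \sup_A \abs{\nabla u}$, so that $\beta_0 = b (M - m)$ and $\delta = d(m)$.
Divided by $M - m$, the hypothesis (\ref{eq_condition}) reads
\begin{equation*}
    M - m \leq b m^2 + b \delta^2 + P(m,\delta) = b m^2 + c(m),
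\end{equation*}
which is (\ref{eq_condition2}).

Suppose first that $u < M$ on $\overline{A}$.
We apply Lemma~\ref{lem_principle} with $h = u$, $\gamma = 0$ and $U(x,t) = W(u(x),t)$.
Conditions (\ref{eq_bulk}) and (\ref{eq_jump}) follow from (i) and (ii) respectively.
The outer trace of $v$ is $u$, so (iii) and Green's formula give
\begin{equation*}
    E_0(v,\overline{A}) \geq \int_{\partial A} (u - M) \, \nabla u \cdot \nu_A \dm \HH^{n-1} = \int_A \abs{\nabla u}^2 \dm x = E_0(u,\overline{A}).
\end{equation*}

In general, we replace $\beta$ by any $\beta' > \beta$.
The right-hand side of (\ref{eq_condition2}) is strictly increasing in $b$, so the inequality becomes strict and survives a small increase of $M$.
The first case now gives the conclusion for $\beta'$, and we let $\beta'$ tend to $\beta$. \qed

\section{The full functional}\label{section_full}

\subsection{Definition of the problem and calibrations}

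We turn to the functional (\ref{eq_E}) with $\Omega = B_1$, where $B_\rho = B(0,\rho)$.
We write $r = \abs{x}$, $e_r = x / r$ and $D = (\R^n \setminus B_1) \times [0,1]$.

Following~\cite[Definition 2.1]{ABD}, a bounded field $\phi$ on $D$ is \emph{approximately regular} if for every Lipschitz hypersurface $N \subset \R^{n+1}$ with normal $\nu_N$ and for $\HH^n$-a.e.\ $z \in N \cap D$, the function $\phi \cdot \nu_N(z)$ has approximate limit $\phi(z) \cdot \nu_N(z)$ at $z$.
Our notion of calibration is that of~\cite[Definition 3.1]{LM}.

\begin{defi}\label{defi_calibration}
    Let $u$ be a competitor with compact support.
    A Borel field $\phi = (\phi^x,\phi^t) \colon D \to \R^n \times \R$ is a calibration for $u$ if it is bounded, approximately regular, has zero distributional divergence in the interior of $D$, and satisfies
    \begin{enumerate}
        \item[(a)] $\phi^t \geq \frac14 \abs{\phi^x}^2 - \gamma^2 \mathbf{1}_{\{t > 0\}}$, for $\LL^n$-a.e.\ $x$ and all $t \in [0,1]$;
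        \item[(b)] $\abs{\int_{t_1}^{t_2} \phi^x(x,t) \dm t} \leq \beta (t_1^2 + t_2^2)$, for $\HH^{n-1}$-a.e.\ $x$ and all $t_1, t_2 \in [0,1]$;
        \item[(a')] $\phi(x,u(x)) = \bigl(2 \nabla u,\ \abs{\nabla u}^2 - \gamma^2 \mathbf{1}_{\{u > 0\}}\bigr)$, for $\LL^n$-a.e.\ $x$;
        \item[(b')] $\int_{u^-}^{u^+} \phi^x(x,t) \dm t = \beta \left[(u^-)^2 + (u^+)^2\right] \nu_u$, for $\HH^{n-1}$-a.e.\ $x \in J_u$.
    \end{enumerate}
\end{defi}

\subsubsection{Computations with radial competitors}

For $r \geq 1$, we set
\begin{equation}\label{eq_lambda}
    \Gamma(r) = \int_1^r s^{1-n} \dm s, \quad
    \delta(r) = \frac{1}{1 + \beta r^{n-1} \Gamma(r)}, \quad
    \lambda(r) = \frac{1}{\Gamma(r) + r^{1-n} / \beta}.
\end{equation}
Thus $\lambda = \beta r^{n-1} \delta$ and $1 - \lambda \Gamma = \delta$.
As a function of $x$, $\Gamma$ is harmonic with gradient $r^{1-n} e_r$.
For $R \geq 1$, the radial candidate is
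\begin{equation*}
    u_R(x) =
    \begin{cases}
        1                        & \text{if $r \leq 1$,}        \\
        1 - \lambda(R) \Gamma(r) & \text{if $1 \leq r \leq R$,} \\
        0                        & \text{if $r > R$.}
    \end{cases}
\end{equation*}
It jumps from $\delta(R)$ to $0$ across $\partial B_R$, and $u_1 = \mathbf{1}_{B_1}$ a.e.
The first two terms of its energy add up to $n \omega_n (\lambda^2 \Gamma + \lambda \delta)(R) = n \omega_n \lambda(R)$, so
\begin{equation}\label{eq_energy}
    E(u_R) = n \omega_n \EE(R), \qquad \text{where} \quad \EE(r) = \lambda(r) + \frac{\gamma^2 r^n}{n}.
\end{equation}

\subsubsection{A sharp condition of minimality}

\begin{thm}\label{thm_ball}
    Let $n \geq 1$ and $\beta, \gamma > 0$.
    If $R$ minimizes $\EE$ over $[1,+\infty[$, then $u_R$ has a calibration and minimizes $E$.
    This applies in particular when $\beta \geq n - \frac12$ and $R \geq 1$ satisfies
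    \begin{equation}\label{eq_critical}
        \left(\beta^2 - \frac{\beta (n - 1)}{R}\right) \delta(R)^2 = \gamma^2.
    \end{equation}
\end{thm}

\begin{rmk}
    The particular case is~\cite[Theorem 3.8]{LM}.
    By (\ref{eq_energy}), $u_R$ cannot minimize $E$ unless $R$ minimizes $\EE$.
    Such a radius always exists, since $\EE$ is continuous and tends to $+\infty$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm_ball}}

\textbf{Context}.
Let $R$ minimize $\EE$.
We set $k = \EE(R)$ and $g(r) = k - \gamma^2 r^n / n$.
The minimality of $R$ says that
\begin{equation}\label{eq_g}
    g \leq \lambda \ \text{ on $[1,+\infty[$}, \qquad g(R) = \lambda(R).
\end{equation}

\textbf{The construction}.
Up to the factor $n \omega_n$, a radial harmonic function going from $1$ on $\partial B_1$ to $t$ on $\partial B_r$ has Dirichlet energy $(1 - t)^2 / \Gamma(r)$.
What remains of the total energy $k$ outside $B_r$ is thus $g - (1 - t)^2 / \Gamma$.
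To obtain a bounded field, we cap the slope of this function by the usual Huber regularization.
For $(x,t) \in D$, we define
\begin{equation}\label{eq_S}
    S(x,t) = g(r) - \max_{0 \leq p \leq k} \left\{ 2 p (1 - t) - p^2 \Gamma(r) \right\}, \qquad U = \max\{0,S\}.
\end{equation}
The maximum over $p$ is attained at
\begin{equation*}
    \mu(x,t) = \min \left\{ k, \frac{1 - t}{\Gamma(r)} \right\} \qquad (\mu = k \text{ if } r = 1).
\end{equation*}
Its value is $(1 - t)^2 / \Gamma$ where $\mu < k$, and $2 k (1 - t) - k^2 \Gamma$ where $\mu = k$.
In both regions,
\begin{equation*}
    \partial_t S = 2 \mu, \qquad \nabla_x S = \mu^2 \nabla \Gamma - \gamma^2 r^{n-1} e_r.
\end{equation*}
The function $\mu$ is bounded, and it is continuous outside $Z = \partial B_1 \times \{1\}$.
Hence $S$ is locally Lipschitz on $D$ and $C^1$ on $D \setminus Z$, up to the boundary.
We set
\begin{equation}\label{eq_psi}
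    \psi = \bigl(-\partial_t S \, \nabla \Gamma,\ \nabla_x S \cdot \nabla \Gamma\bigr)
         = \bigl(-2 \mu \nabla \Gamma,\ \mu^2 \abs{\nabla \Gamma}^2 - \gamma^2\bigr),
\end{equation}
using the last expression on $Z$.
The calibration is
\begin{equation*}
    \phi = \mathbf{1}_{\{S > 0\}} \, \psi.
\end{equation*}
It is bounded.
It is also divergence-free, because it coincides a.e.\ with the field (\ref{eq_potential}) for $h = \Gamma$.

\textbf{Conditions (a) and (b)}.
Both follow from the inequality
\begin{equation}\label{eq_key}
    S(x,t) \leq \beta r^{n-1} t^2.
\end{equation}
If $g(r) \leq 0$, we obtain it by taking $p = 0$ in (\ref{eq_S}).
Otherwise, we take $p = g(r)$.
As $g \leq \lambda$ means that $1 - g \Gamma \geq g r^{1-n} / \beta$, we get
\begin{equation*}
    S \leq 2 g t - g (1 - g \Gamma) \leq 2 g t - \frac{g^2}{\beta r^{n-1}} \leq \beta r^{n-1} t^2.
\end{equation*}
Where $S > 0$, we have $t > 0$ by (\ref{eq_key}), so (\ref{eq_psi}) gives (a) with equality.
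Elsewhere $\phi = 0$ and (a) is clear.
Next, for every $x$,
\begin{equation}\label{eq_increment}
    \int_{t_1}^{t_2} \phi^x(x,t) \dm t = -\bigl(U(x,t_2) - U(x,t_1)\bigr) r^{1-n} e_r.
\end{equation}
Since $0 \leq r^{1-n} U \leq \beta t^2$ by (\ref{eq_key}), this proves (b).

\textbf{Conditions (a') and (b')}.
For $r > R$, we have $u_R = 0$ and $\phi(x,0) = 0$, as required.
For $1 < r \leq R$, we have $\mu(x,u_R) = \lambda(R)$ because $\lambda(R) \leq k$, and therefore
\begin{equation*}
    S(x,u_R(x)) = g(r) - \lambda(R)^2 \Gamma(r).
\end{equation*}
This formula also holds at $r = 1$.
Its right-hand side decreases with $r$ and, by (\ref{eq_g}), its value at $r = R$ is
\begin{equation}\label{eq_contact}
    \lambda(R) \bigl(1 - \lambda(R) \Gamma(R)\bigr) = \beta R^{n-1} \delta(R)^2 > 0.
\end{equation}
So $\phi = \psi$ on the graph of $u_R$ over $1 < r < R$, and (a') follows from $\nabla u_R = -\lambda(R) \nabla \Gamma$.
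On $\partial B_R$, (\ref{eq_increment}) and (\ref{eq_contact}) give $\int_0^{\delta(R)} \phi^x \dm t = -\beta \delta(R)^2 e_r$, which is (b').

\textbf{Approximate regularity}.
The set $Z$ is $\HH^n$-negligible and we discard it.
The field $\psi$ is then continuous, so $\phi$ is continuous outside $\Sigma = \{S = 0\}$.
The gradient of $S$ never vanishes, since $\partial_t S = 0$ implies $\nabla_x S = -\gamma^2 r^{n-1} e_r$.
Thus $\Sigma$ is a $C^1$ hypersurface, and $\psi$ is tangent to it because $\psi \cdot (\nabla_x S, \partial_t S) = 0$ by (\ref{eq_psi}).
For $z \in \Sigma$, it follows that $\phi \cdot \nu_\Sigma(z)$ vanishes and is continuous at $z$.
This suffices, as any Lipschitz hypersurface $N$ satisfies $\nu_N = \pm \nu_\Sigma$ at $\HH^n$-a.e.\ point of $N \cap \Sigma$.
We have proved that $\phi$ is a calibration for $u_R$.

\textbf{Minimality}.
We choose $\rho > 1$ with $g(\rho) \leq 0$, and apply Lemma~\ref{lem_principle} with $A = B_\rho \setminus \overline{B_1}$, $M = 1$, $h = \Gamma$, $U_1 = 0$ and $U_2 = S$.
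Conditions (\ref{eq_bulk}) and (\ref{eq_jump}) are (a) and (\ref{eq_key}), which we checked at every point.
We have $U = 0$ above $\partial B_\rho$ and $U(x,1) = g(1)$ on $\partial B_1$.
For every competitor $v$, (\ref{eq_lower_bound}) thus yields
\begin{equation*}
    E(v) \geq n \omega_n g(1) + \gamma^2 \LL^n(B_1) = n \omega_n k = E(u_R).
\end{equation*}

\textbf{The case $\beta \geq n - \frac12$}.
It remains to see that (\ref{eq_critical}) makes $R$ a minimizer of $\EE$; this computation is the one of~\cite[Section 3.1]{LM}.
Let $q(r) = r^{2-2n} \bigl(1 - \frac{n-1}{\beta r}\bigr)$.
Differentiating (\ref{eq_lambda}) and (\ref{eq_energy}), we find
\begin{gather*}
    \lambda' = -r^{n-1} q \lambda^2, \qquad \EE' = r^{n-1} (\gamma^2 - q \lambda^2), \\
    q' = -\frac{2 (n - 1)}{r^{2n}} \left(r - \frac{n - \frac12}{\beta}\right).
\end{gather*}
When $\beta \geq n - \frac12$, the functions $q$ and $\lambda$ are positive and non-increasing on $[1,+\infty[$, and hence so is $q \lambda^2$.
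Condition (\ref{eq_critical}) says that $q \lambda^2 = \gamma^2$ at $R$.
Therefore $\EE' \leq 0$ on $[1,R]$ and $\EE' \geq 0$ on $[R,+\infty[$. \qed

\appendix

\section{Integration by parts}\label{appendix}

We prove Lemma~\ref{lem_principle} from three standard facts.
\begin{enumerate}
    \item If $z \in SBV(A;\R^d)$ and $G \in C^1(\R^d)$ is Lipschitz, then $G \circ z \in SBV(A)$ and its approximate gradient is $\nabla G(z) \nabla z$ (\cite[Theorem 3.96]{AFP}).
    \item The minimum and the maximum of two $SBV$ functions are $SBV$, and two $SBV$ functions have the same approximate gradient a.e.\ on the set where they agree (\cite[Theorem 3.99 and Proposition 3.73]{AFP}).
    \item If $X$ is continuous on $\overline{A}$ and divergence-free in $A$, and $w \in BV(A)$, then $\int_A X \cdot Dw = \int_{\partial A} w^* X \cdot \nu_A \dm \HH^{n-1}$ (\cite[Lemma 2.4]{ABD}).
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem_principle}]
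    Truncating $v$ at the levels $0$ and $M$ leaves $f$ unchanged and does not increase the right-hand side of (\ref{eq_lower_bound}).
    So we assume that $0 \leq v \leq M$, and we set $w(x) = U(x,v(x))$.
    We apply the first fact locally in $A$ to $z = (x,v)$ and $G = U_i$, and then the second fact.
    As $U_1$ and $U_2$ are Lipschitz, we obtain $w \in SBV(A)$, with $\nabla w = \nabla_x U + \partial_t U \, \nabla v$ a.e.
    Moreover, $w$ can only jump on $J_v$, where its traces are $U(x,v^\pm)$, and $w^* = U(x,v^*)$.
    The third fact gives
    \begin{multline}\label{eq_green}
        -\int_{\partial A} U(x,v^*) \, \nabla h \cdot \nu_A \dm \HH^{n-1}
        = -\int_A \nabla w \cdot \nabla h \dm x \\
        - \int_{J_v \cap A} \bigl(U(x,v^+) - U(x,v^-)\bigr) \nabla h \cdot \nu_v \dm \HH^{n-1}.
    \end{multline}
    By (\ref{eq_bulk}),
    \begin{equation*}
        -\nabla w \cdot \nabla h \leq \abs{\nabla v}^2 - \abs{\nabla v + \tfrac12 \partial_t U \, \nabla h}^2 + \gamma^2 \mathbf{1}_{\{v > 0\}}.
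    \end{equation*}
    By (\ref{eq_jump}) and continuity, for all $x \in \overline{A}$ and $s, t \in [0,M]$,
    \begin{equation}\label{eq_jump2}
        \abs{U(x,t) - U(x,s)} \abs{\nabla h(x)} \leq \beta (s^2 + t^2).
    \end{equation}
    The right-hand side of (\ref{eq_green}) is thus at most $E_0(v,A) + \gamma^2 \LL^n(A \cap \{v > 0\})$.
    Finally, $\HH^{n-1}$-a.e.\ point of $\partial A$ where $v^* \ne f$ is a jump point of $v$ with traces $v^*$ and $f$.
    By (\ref{eq_jump2}), replacing $v^*$ by $f$ changes the left-hand side of (\ref{eq_green}) by at most $E_0(v,\partial A)$, and (\ref{eq_lower_bound}) follows.
\end{proof}

\end{document}
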